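\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{H^2_{\mathbb C^n}}
\newcommand{\HM}{H^\infty_{M_n}}
\newcommand{\LM}{L^\infty_{M_n}}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Square-Hyponormal Block Toeplitz Operators]
{Square-Hyponormality of Block Toeplitz Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns hyponormal block Toeplitz operators whose squares
are hyponormal.

Firstly, we give a short proof of a theorem of Curto, Hwang and Lee:
such an operator is normal or analytic, provided that its symbol is
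rational and the co-analytic part of the symbol has a coprime
factorization with a scalar inner factor. The proof inverts the adjoint
symbol by Cramer's rule and evaluates at one point of the disk.

Secondly, we extend the argument to every bounded type symbol with a
tensored-scalar singularity. This contains a theorem of Zhu, Lu and Zu.

Thirdly, we use the same tools to list all subnormal Toeplitz
completions of
$\left[\begin{smallmatrix}U^*&?\\ ?&U^*\end{smallmatrix}\right]$,
with $U$ the unilateral shift.
\end{abstract}

\maketitle

\section{Introduction}

Hyponormality of a Toeplitz operator can be read off from its symbol,
but no comparable test is known for subnormality. Halmos \cite{Hal1}
asked whether the normal and the analytic Toeplitz operators are the
only subnormal ones. Abrahamse \cite{Ab} proved this for symbols of
bounded type, and Cowen and Long \cite{CoL} disproved it in general.
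A subnormal operator has a hyponormal square, while a hyponormal
operator need not \cite[Problem 209]{Hal2}. One may therefore ask when
the hyponormality of $T$ and $T^2$ already forces Halmos's alternative.

We first fix the notation. An operator $T$ is \emph{hyponormal} if
$[T^*,T]:=T^*T-TT^*\ge0$, and \emph{subnormal} if it is the restriction
of a normal operator to an invariant subspace. Let $\mathbb D$ be the
unit disk, $\mathbb T$ the unit circle and $M_n$ the $n\times n$ complex
matrices. Let $P$ be the orthogonal projection of $L^2_{\C^n}(\mathbb T)$
onto the Hardy space $\Hn$, and put $P^\perp:=I-P$. The \emph{block
Toeplitz} and \emph{block Hankel} operators with symbol $\Phi\in\LM$ are
\[
T_\Phi f:=P(\Phi f),\qquad H_\Phi f:=P^\perp(\Phi f)\qquad(f\in\Hn).
\]
We write $\Phi=\Phi_-^*+\Phi_+$ with $\Phi_+\in H^2_{M_n}$ and
$\Phi_-\in zH^2_{M_n}$, and call $T_\Phi$ \emph{analytic} if
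$\Phi\in\HM$. The symbol is of \emph{bounded type} if its entries are
quotients of $H^\infty$ functions. Finally, $U:=T_z$ is the shift on
$H^2$.

Gu, Hendricks and Rutherford extended Cowen's criterion (\cite{Co},
\cite{NT}) to matrix symbols as follows.

\medskip
\noindent\textbf{The Gu--Hendricks--Rutherford Theorem} (\cite{GHR}).
\emph{Let $\Phi\in\LM$. The operator $T_\Phi$ is hyponormal exactly when
$\Phi^*\Phi=\Phi\Phi^*$ a.e.\ and some $K\in\HM$ satisfies}
\begin{equation}\label{K}
\|K\|_\infty\le1\quad\text{and}\quad\Phi-K\Phi^*\in\HM .
\end{equation}

For scalar symbols, the question about $T$ and $T^2$ was settled by
Curto and Lee \cite{CuL} for trigonometric polynomials, and by Gu for
symbols of bounded type (see \cite[Section 4]{CHL1}). Curto, Hwang and
Lee \cite[Theorem 4.5]{CHL1} then treated rational matrix symbols under
a coprimeness condition. Their proof compares the left and right coprime
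factorizations of $\Phi_+$, one Blaschke--Potapov factor at a time, and
then analyzes the kernels and ranges of several Hankel operators.
Zhu, Lu and Zu \cite{ZLZ} extended the theorem to bounded type symbols
by studying greatest common divisors of matrix inner functions. These
are the two proofs known to us.

In Section 3 we prove the theorem of Curto, Hwang and Lee without
factoring $\Phi_+$ at all. The whole proof consists of the two
elementary lemmas of Section 2, Lemma \ref{null} and the proof of
Theorem \ref{main}. The only result it quotes is the criterion above,
which the original proof also uses. We then adapt the argument to a
class of symbols that includes those of \cite{ZLZ}.

In Section 4 we give a short solution of the completion problem of
\cite[Section 5]{CHL1}, in corrected form. Section 5 records two
questions.

\section{Basic Theory and Preliminaries}

A function $\Delta\in H^\infty_{M_{n\times m}}$ is \emph{inner} if
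$\Delta^*\Delta=I$ a.e. It is a \emph{left inner divisor} of
$B\in H^2_{M_n}$ if $B\in\Delta H^2_{M_{m\times n}}$. Two functions are
\emph{left coprime} if all their common left inner divisors are unitary
constants. They are \emph{right coprime} if they become left coprime
under $B(z)\mapsto B(\overline z)^*$, and \emph{coprime} if both
conditions hold. We need only the easy direction of
\cite[Lemma 3.3]{CHL2}, and we include its proof.

\begin{lemma}\label{coprime}
Let $\theta$ be a scalar inner function with a zero
$\alpha\in\mathbb D$. If $B\in H^2_{M_n}$ and $\theta I$ are left
coprime, then $B(\alpha)$ is invertible.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $\ker B(\alpha)^*$, and
consider the inner function
$\Delta:=\frac{z-\alpha}{1-\overline\alpha z}\,Q+(I-Q)$. Since $QB$ and
$\theta$ vanish at $\alpha$, both $\Delta^*B$ and $\theta\Delta^*$ lie
in $H^2_{M_n}$. So $\Delta$ is a common left inner divisor of $B$ and
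$\theta I$, which forces $Q=0$.
\end{proof}

We will often use that a positive operator $D$ annihilates every vector
$g$ with $\langle Dg,g\rangle=0$.

\begin{lemma}\label{basic}
Let $T=T_\Phi$ be hyponormal, let $K$ satisfy \eqref{K}, and let
$g\in\Hn$. Then
\begin{equation}\label{form}
\langle[T^*,T]g,g\rangle
=\|P^\perp(\Phi^*g)\|^2-\|P^\perp(K\Phi^*g)\|^2 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $\Phi^*g\in\Hn$, then $\Phi g\in\Hn$ and $[T^*,T]g=0$;
\item[(b)] if $K(\alpha)$ is unitary for some $\alpha\in\mathbb D$,
then $T$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi$ is normal, $\|\Phi g\|=\|\Phi^*g\|$, and so
\[
\|Tg\|^2-\|T^*g\|^2=\|P^\perp(\Phi^*g)\|^2-\|P^\perp(\Phi g)\|^2 .
\]
By \eqref{K}, $P^\perp(\Phi g)=P^\perp(K\Phi^*g)$. This gives
\eqref{form} and (a). In (b), the maximum principle gives
$\langle K(z)v,K(\alpha)v\rangle\equiv1$ for each unit vector $v$.
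Hence $K\equiv K(\alpha)$, and \eqref{form} vanishes for all $g$.
\end{proof}

\section{Square-Hyponormality of Block Toeplitz Operators}

The proof in \cite{CHL1} begins by observing that
$[T_\Phi^{*2},T_\Phi^2]$ annihilates the multiples of a suitable scalar
inner function. We borrow this idea, but apply it to a larger set of
vectors.

\begin{lemma}\label{null}
Suppose that $T=T_\Phi$ and $T^2$ are hyponormal. If $f$, $\Phi^*f$ and
$\Phi^{*2}f$ lie in $\Hn$, then $g:=\Phi\Phi^*f$ lies in $\ker[T^*,T]$.
\end{lemma}

\begin{proof}
Recall that $\Phi$ commutes with $\Phi^*$. Lemma \ref{basic}(a), applied
in turn to $f$, $\Phi^*f$ and $\Phi f$, shows that $\Phi f$, $g$ and
$\Phi^2f$ lie in $\Hn$. Thus $T^2f=\Phi^2f$ and $T^{*2}f=\Phi^{*2}f$,
and these vectors have equal norms. Since $[T^{*2},T^2]\ge0$,
\[
0=[T^{*2},T^2]f=T^*P(\Phi^*\Phi^2f)-TP(\Phi\Phi^{*2}f)=T^*Tg-TT^*g .
\qedhere
\]
\end{proof}

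The new point is that \eqref{K} lets us invert $\Phi^*$, so that such
vectors $f$ can be written down explicitly.

\begin{theorem}[{Curto--Hwang--Lee \cite[Theorem 4.5]{CHL1}}]\label{main}
Let $\Phi\in\LM$ be rational, with $\Phi_-=\theta B^*$ for a finite
Blaschke product $\theta$ and some $B\in H^2_{M_n}$ coprime to
$\theta I$. If $T_\Phi$ and $T_\Phi^2$ are hyponormal, then $T_\Phi$ is
normal or analytic.
\end{theorem}

\begin{proof}
The function $F:=\theta\Phi=B+\theta\Phi_+$ lies in $\HM$. If $\theta$
is constant, $T_\Phi$ is therefore analytic. Otherwise let
$\alpha\in\mathbb D$ be a zero of $\theta$. By Lemma \ref{coprime},
$F(\alpha)=B(\alpha)$ is invertible.

Take $K$ as in \eqref{K}, and define bounded analytic functions
\[
C:=\theta K\Phi^*=F-\theta(\Phi-K\Phi^*),\qquad
d:=\det C,\qquad L:=\theta(\adj C)K,
\]
where $\adj$ denotes the adjugate matrix. Then
$d(\alpha)=\det F(\alpha)\ne0$, so $d\ne0$ a.e.\ on $\mathbb T$. Also
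$L\Phi^*=(\adj C)C=dI$, and hence $\Phi^*L=dI$.

Given $v\in\C^n$, put
\[
x:=\frac{\theta v}{z-\alpha}\in\Hn,\qquad f:=L^2x .
\]
Then $f$, $\Phi^*f=dLx$ and $\Phi^{*2}f=d^2x$ lie in $\Hn$. By Lemma
\ref{null}, $g:=\Phi\Phi^*f$ lies in $\ker[T_\Phi^*,T_\Phi]$, and
\[
\Phi^*g=d^2\Phi x=\frac{d^2Fv}{z-\alpha}.
\]
For $h\in\Hn$ we have
$P^\perp\bigl(\frac h{z-\alpha}\bigr)=\frac{h(\alpha)}{z-\alpha}$. As
$d(\alpha)\ne0$, formula \eqref{form} for this $g$ reduces to
\[
\|F(\alpha)v\|=\|K(\alpha)F(\alpha)v\| .
\]
This holds for all $v$, so $K(\alpha)$ is unitary. By Lemma
\ref{basic}(b), $T_\Phi$ is normal.
\end{proof}

\begin{remark}
Rationality was not used. The proof gives normality whenever
$\theta\Phi\in\HM$ for an inner function $\theta$, and $\theta\Phi$ is
invertible at a single zero of $\theta$.
\end{remark}

A singular inner function has no zero at which to evaluate. In that case
Fourier coefficients can take the place of point values. For $K$ as in
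\eqref{K}, consider the subspace
\[
\X:=\{v\in\C^n:\ Kv\text{ is constant and }K^*Kv=v
\text{ a.e.\ on }\mathbb T\}.
\]
If $\X=\C^n$, then $K$ is a unitary constant.

\begin{lemma}\label{coeff}
Let $T=T_\Phi$ be hyponormal, and suppose that $z^jg\in\ker[T^*,T]$ for
all $j\ge0$. For $m\ge1$, let $v_m$ and $w_m$ be the coefficients of
$z^{-m}$ in $\Phi^*g$ and $\Phi g$, respectively. Then $v_m\in\X$ and
$Kv_m=w_m$.
\end{lemma}

\begin{proof}
Put $y_j:=P^\perp(z^j\Phi^*g)$, so that
$P^\perp(Ky_j)=P^\perp(z^jK\Phi^*g)=P^\perp(z^j\Phi g)$. By \eqref{form},
\[
\|y_j\|=\|P^\perp(Ky_j)\|\le\|Ky_j\|\le\|y_j\| .
\]
Equality throughout gives $Ky_j=P^\perp(z^j\Phi g)$ and $K^*Ky_j=y_j$.
Since $v_m=zy_{m-1}-y_m$, we obtain $Kv_m=w_m$ and $K^*Kv_m=v_m$.
\end{proof}

The hypothesis of the next theorem is called a \emph{tensored-scalar
singularity} in \cite{CHL4}. For rational symbols it is the
\emph{matrix pole} of \cite{CHKL}. We use two standard facts.
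\begin{itemize}
\item If $\Phi$ is of bounded type, then $\ker H_\Phi=\Theta\Hn$ for a
square inner function $\Theta$ \cite[Theorem 2.2]{GHR}.
\item If an $n\times n$ matrix over a commutative unital ring
$\mathcal R$ is injective on $\mathcal R^n$, then its determinant is not
a zero divisor (McCoy's theorem \cite{Mc}).
\end{itemize}

\begin{theorem}\label{general}
Let $\Phi\in\LM$ be of bounded type, with
$\ker H_\Phi\subseteq\omega\Hn$ for some nonconstant scalar inner
function $\omega$. If $T_\Phi$ and $T_\Phi^2$ are hyponormal, then
$T_\Phi$ is normal.
\end{theorem}

\begin{proof}
Write $\ker H_\Phi=\Theta\Hn$. Then $\Theta=\omega R$ with $R$ inner,
and $F:=\Phi\Theta\in\HM$. Suppose that $x\in H^\infty_{\C^n}$ and that
$\omega$ divides $Fx$. Then $\Phi Rx=\overline\omega Fx\in\Hn$, so
$Rx\in\omega R\Hn$, and $\omega$ divides $x$. Thus $F$ is injective over
the nonzero ring $H^\infty/\omega H^\infty$, and $\det F$ is not a zero
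divisor there.

Take $K$ as in \eqref{K}, and put
\[
C:=K\Phi^*\Theta=F-\omega(\Phi-K\Phi^*)R,\qquad
d:=\det C,\qquad L:=\Theta(\adj C)K .
\]
Since $d\equiv\det F$ modulo $\omega$, the function
$u:=\overline\omega\,d^2\det F$ is not in $H^\infty$. In particular
$d\ne0$ a.e. From $L\Phi^*\Theta=d\Theta$ we get $L\Phi^*=dI=\Phi^*L$.

Given $v\in\C^n$, put $x:=R(\adj F)v$, $f:=L^2x$ and $g:=\Phi\Phi^*f$.
Lemma \ref{null}, applied to $z^jf$, gives
$z^jg\in\ker[T_\Phi^*,T_\Phi]$ for all $j\ge0$. Moreover
$\Phi^*g=d^2\Phi x=uv$. As $u$ has a nonzero Fourier coefficient of
negative index, Lemma \ref{coeff} gives $v\in\X$. So $K$ is a unitary
constant, and Lemma \ref{basic}(b) applies.
\end{proof}

\begin{remark}
The theorem of \cite{ZLZ} assumes that $\Phi=\overline\theta\Phi_1$,
with $\theta$ inner and $\Phi_1\in\HM$ right coprime to $\theta I$. Then
$\theta\Hn\subseteq\ker H_\Phi=\Theta\Hn$, so $\theta I=\Theta\Delta$
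and $\Phi_1=(\Phi\Theta)\Delta$ for an inner function $\Delta$.
Coprimeness makes $\Delta$ constant. Hence either $\Phi$ is analytic or
Theorem \ref{general} applies with $\omega=\theta$.
\end{remark}

\begin{remark}
The conclusion of Lemma \ref{null} also holds if $T$ is hyponormal and
$\ker[T^*,T]$ is invariant under $T$. Indeed, $\Phi^*f\in\ker[T^*,T]$ by
Lemma \ref{basic}(a), and $g=T(\Phi^*f)$. The proof of Theorem
\ref{general} thus also recovers the matrix versions of Abrahamse's
theorem in \cite{CHKL} and \cite[Chapter 7]{CHL4}.
\end{remark}

\section{Subnormal Toeplitz Completions}

An operator $A$ is \emph{$2$-hyponormal} if
\begin{equation}\label{two}
\begin{bmatrix}[A^*,A]&[A^{*2},A]\\ [A^*,A^2]&[A^{*2},A^2]\end{bmatrix}\ge0 .
\end{equation}
Subnormal operators have this property, by the Bram--Halmos criterion.
Throughout this section $\varphi,\psi\in L^\infty$ and
\[
\Phi:=\begin{bmatrix}\overline z&\varphi\\ \psi&\overline z\end{bmatrix},
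\qquad
A:=T_\Phi=\begin{bmatrix}U^*&T_\varphi\\ T_\psi&U^*\end{bmatrix}.
\]

Theorem 5.1 of \cite{CHL1} lists the normal operators of this form, and
asserts that there are no other $2$-hyponormal ones. The latter
assertion needs a correction. For $\varphi=\psi=\overline z+2z$, the
operator $A$ is unitarily equivalent to $2(U+U^*)\oplus(-2U)$, which is
subnormal and not normal. The same authors later found such completions:
their statements in \cite{CHL3} and \cite[Chapter 8]{CHL4} set aside a
special case in which these occur. Both families below are therefore due
to them. The proof given here shows that the list is complete for
arbitrary $\varphi,\psi\in L^\infty$, with no case set aside.

\begin{theorem}\label{completion}
These four conditions on $A$ are equivalent.
\begin{enumerate}
\item[(i)] $A$ is subnormal.
\item[(ii)] $A$ is $2$-hyponormal.
\item[(iii)] $A$ is hyponormal and leaves $\ker[A^*,A]$ invariant.
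\item[(iv)] $\varphi=a\overline z+b+cz$ and $\psi=\lambda\varphi$, where
$a,b,c,\lambda\in\C$, $|\lambda|=1$, and either
\begin{enumerate}
\item[(a)] $\lambda a=-\overline a$ and $|c|^2=1+|a|^2$, or
\item[(b)] $\lambda a^2=1$ and $|c|=2$.
\end{enumerate}
\end{enumerate}
The operator $A$ is normal in case {\rm(a)}, and is not normal in case
{\rm(b)}.
\end{theorem}

The two families of \cite[Theorem 5.1]{CHL1} are case (a) with $a=0$ and
with $a\ne0$.

If $A$ is hyponormal, the normality of $\Phi$ gives $|\varphi|=|\psi|$.
For $K=[k_{ij}]$, condition \eqref{K} gives
\begin{equation}\label{entries}
\overline z-k_{12}\overline\varphi,\quad
\varphi-k_{11}\overline\psi,\quad
\psi-k_{22}\overline\varphi,\quad
\overline z-k_{21}\overline\psi\ \in H^\infty .
\end{equation}
Hence $p:=zk_{12}\overline\varphi$ and $q:=zk_{21}\overline\psi$ lie in
$H^\infty$, with $p(0)=q(0)=1$. In particular, neither $k_{12}$ nor
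$k_{21}$ is the zero function.

\begin{lemma}\label{outer}
If {\rm(iii)} holds, then $k_{12}$ and $k_{21}$ are outer, and
$|k_{12}(0)|=|k_{21}(0)|$.
\end{lemma}

\begin{proof}
If $\X=\C^2$, then $K$ is a constant $2\times2$ unitary matrix and the
claim is clear. So assume that $\dim\X\le1$.

Let $f:=(zk_{12},0)^t$ and $g:=\Phi f$. Then
$\Phi^*f=(z^2k_{12},p)^t\in H^2_{\C^2}$. By Lemma \ref{basic}(a) and
(iii), $z^jg=A(z^jf)\in\ker[A^*,A]$ for all $j\ge0$. Furthermore
\[
\Phi^*g=zg+(\varphi p,\ \overline zp)^t .
\]
In the notation of Lemma \ref{coeff}, $v_1=(s,1)^t$ for some $s\in\C$,
and the second coordinate of $v_m$ is zero for $m\ge2$. All these
vectors lie in $\X$. Therefore $\X=\C v_1$, and $v_m=w_m=0$ for $m\ge2$.
So $z\varphi p$ and $z\Phi g$ are analytic, with values $s$ and $w_1$ at
the origin. The same argument, starting from $(0,zk_{21})^t$, shows that
$z\psi q$ is analytic and that $(1,r)^t\in\X$, where $r:=(z\psi q)(0)$.

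Thus $M:=pq\,z\Phi$ lies in $H^\infty_{M_2}$, and both columns of
$M(0)=\left[\begin{smallmatrix}1&s\\ r&1\end{smallmatrix}\right]$ lie in
$\X$. Evaluating $pq\,(z\Phi g)=Mg$ at the origin gives
\[
Kv_1=w_1=M(0)g(0)\in\C v_1 .
\]
Since $K^*Kv_1=v_1$, we have $Kv_1=\eta v_1$ and
$K^*v_1=\overline\eta v_1$ for a constant $\eta$ of modulus one. Let $Q$
be the orthogonal projection onto $\C v_1$. Then $K=\eta Q+k(I-Q)$ with
$k\in H^\infty$ and $\|k\|_\infty\le1$, so
\[
k_{12}=(\eta-k)Q_{12},\qquad k_{21}=(\eta-k)\overline{Q_{12}} .
\]
Finally, $1-\overline\eta k$ is a nonzero $H^\infty$ function with
nonnegative real part, and such a function is outer
\cite[Chapter II]{Ga}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
We noted (i)$\Rightarrow$(ii) above. If (ii) holds and $[A^*,A]f=0$,
then the matrix \eqref{two} annihilates $(f,0)^t$. Hence
$[A^*,A]Af=[A^*,A^2]f=0$, which proves (iii).

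Assume (iii). The bounded function $z\overline\varphi=p/k_{12}$ has an
outer denominator, so it lies in $H^\infty$ by Smirnov's theorem
\cite[Chapter II]{Ga}. Likewise $z\overline\psi\in H^\infty$, and then
$z\varphi,z\psi\in H^\infty$ by \eqref{entries}. Thus
\[
\varphi=a\overline z+b+cz,\qquad\psi=a'\overline z+b'+c'z .
\]
The coefficients of $\overline z$ in \eqref{entries} give
$k_{12}(0)\overline c=1=k_{21}(0)\overline{c'}$ and
$a=k_{11}(0)\overline{c'}$. By Lemma \ref{outer} and $\|K(0)\|\le1$,
\[
|c|^2=|c'|^2\ge1+|a|^2 .
\]
Put $\lambda:=c'/c$ and $\varepsilon:=\overline\lambda b'-b$. In the
identity $|\overline\lambda\psi|^2=|\varphi|^2$, the coefficients of
$z^2$ give $\overline\lambda a'=a$. Those of $z$ then give
$c\overline\varepsilon+\overline a\varepsilon=0$. As $|c|>|a|$, we get
$\varepsilon=0$. So (iii), like (iv), implies
\begin{equation}\label{shape}
\varphi=a\overline z+b+cz,\qquad\psi=\lambda\varphi,\qquad|\lambda|=1 .
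\end{equation}

It remains to treat symbols of the form \eqref{shape}. Let
$\mu^2=\lambda$. The unitary matrix
$\left[\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right]$ has
eigenvalues $\pm\mu$. Hence $A$ is unitarily equivalent to
$A_+\oplus A_-$, where $A_\pm:=T_{\overline z\pm\mu\varphi}$ and
\[
[A_\pm^*,A_\pm]=\bigl(|c|^2-|1\pm\mu a|^2\bigr)(I-UU^*).
\]
If this commutator is nonzero, its kernel is $zH^2$, which is invariant
under $A_\pm$ only if $1\pm\mu a=0$. So (iii) implies that each of the
two numbers $|1\pm\mu a|$ equals $|c|$ or $0$. If both equal $|c|$, we
have (a). If one is $0$, the other is $2$, and we have (b). This proves
(iii)$\Rightarrow$(iv).

Conversely, in case (a) both summands are normal. In case (b) one
summand is normal and the other is analytic with nonconstant symbol.
This proves (iv)$\Rightarrow$(i) and the last assertion.
\end{proof}

\section{Open Problems}

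\noindent\textbf{1. Symbols without a matrix pole.}
The conclusion ``normal or analytic'' fails for general rational
symbols, as $\operatorname{diag}(z+\overline z,\,z)$ shows
\cite[Remark 4.7]{CHL1}. That example is still subnormal. Our argument
does not decide the following.

\begin{problem}
If $\Phi\in\LM$ is rational and $T_\Phi$ and $T_\Phi^2$ are hyponormal,
must $T_\Phi$ be subnormal?
\end{problem}

\noindent\textbf{2. Square-hyponormal completions.}
Lemma \ref{outer} uses the invariance of $\ker[A^*,A]$, which is more
than Lemma \ref{null} provides.

\begin{problem}
Are the conditions of Theorem \ref{completion} equivalent to the
hyponormality of $A$ and $A^2$?
\end{problem}

\end{document}
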